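# A parity refinement of the Ohno–Zagier theorem and the Bowman–Bradley evaluations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowman and Bradley evaluated $\zeta(3,\{1,3\}^n)$ and $\zeta(2,\{1,3\}^n)$ as polynomials in Riemann zeta values. Ohno and Zagier did the same for the sum of all multiple zeta values of given weight, depth and height. We prove a theorem that contains both results. Write an index as a word in $x,y$, and fix its length and the numbers of occurrences of $xx$ and of $yy$, separately at odd and at even positions. The sum of the multiple zeta values with these data is always a polynomial in Riemann zeta values, and we give its generating function in closed form. For motivic multiple zeta values, the modulus $2$ cannot be replaced by any larger one. We also extend the Bowman–Bradley evaluations of alternating unit Euler sums to sums with arbitrary prescribed numbers of signs in odd and in even places.

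## 1. Introduction

For an index $(k_1,\dots,k_r)$ of positive integers with $k_1\ge2$, and for $0\le t\le1$, put
$$\mathrm{Li}_{k_1,\dots,k_r}(t)=\sum_{n_1>\dots>n_r>0}\frac{t^{n_1}}{n_1^{k_1}\cdots n_r^{k_r}},\qquad \zeta(k_1,\dots,k_r)=\mathrm{Li}_{k_1,\dots,k_r}(1).$$
The *weight* is $k=\sum k_i$, the *depth* is $r$, and the *height* is $h=\#\{i:k_i\ge2\}$. We identify the index with the word $x^{k_1-1}y\cdots x^{k_r-1}y$. The words so obtained are those that begin with $x$ and end with $y$, and we call them *admissible*. Let $\mathcal P_k$ be the $\mathbb Q$-span of the products $\zeta(n_1)\cdots\zeta(n_j)$ with all $n_i\ge2$ and $\sum n_i=k$.

### 1.1. Known results

The main theorems of Bowman and Bradley [5] give the formula
$$\zeta(3,\{1,3\}^n)=\sum_{q=0}^n\Big(-\frac14\Big)^{q}\zeta(4q+3)\,\frac{2\pi^{4n-4q}}{(4n-4q+2)!},\tag{1}$$
a similar formula for $\zeta(2,\{1,3\}^n)$, and a hypergeometric generating function for $\mathrm{Li}_{3,\{1,3\}^n}(t)$. They also evaluate four families of alternating unit Euler sums. The closest results known to me are the following.

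* **Inserting twos.** The sum of $\zeta$ over all insertions of $m$ twos into $(\{3,1\}^n)$ is
$$R(m,n)=\binom{m+2n}{m}\frac{\pi^{2m+4n}}{(2n+1)\,(2m+4n+1)!}.\tag{2}$$
This is due to Bowman and Bradley [4]. Hirose and Sato [13] refined it by proving the cyclic insertion conjecture of [6]. Zagier [17] evaluated each $\zeta(\{2\}^a,3,\{2\}^b)$, which covers the insertion of twos into (1) when $n=0$.
* **Variants with alternating $1$'s and $3$'s.** There are evaluations of Schur and regularized values by Bachmann–Yamasaki [3] and Bachmann–Charlton [2], of $t$-adic symmetric values by Hirose–Murahara–Saito [11], and of star values by Au–Charlton [1].
* **Fixed weight, depth and height.** Ohno and Zagier [16] proved that the sum of all multiple zeta values with given $(k,r,h)$ lies in $\mathcal P_k$. There are analogues for variants of multiple zeta values [12]. Charlton [9] recently refined the sum by prescribing a string at one end of the index. His answer is expressed in multiple, rather than single, zeta values.

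The Ohno–Zagier theorem does not isolate (1), because many indices have the same weight, depth and height as $(3,\{1,3\}^n)$. We show that the Ohno–Zagier sums split into much smaller sums, each of which still lies in $\mathcal P_k$. The value (1) is one of these smaller sums.

### 1.2. The main theorem

The *$i$-th pair* of a word $w=w_1\cdots w_k$ is $w_iw_{i+1}$, for $1\le i<k$. For $j=1,2$, let $a_j$, $b_j$, $m_j$ be the numbers of $i\equiv j\pmod 2$ for which the $i$-th pair is, respectively, $xx$, $yy$, or mixed ($xy$ or $yx$). The *type* of $w$ is $(k;a_1,a_2,b_1,b_2)$. It determines $m_1$ and $m_2$.

**Theorem 1.** *The sum of $\zeta(w)$ over all admissible words of a given type $(k;a_1,a_2,b_1,b_2)$ lies in $\mathcal P_k$.*

For an admissible word we have
$$a_1+a_2=k-r-h,\qquad b_1+b_2=r-h.$$
So the Ohno–Zagier theorem is the weaker statement in which only $k$, $a_1+a_2$ and $b_1+b_2$ are fixed.

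That theorem evaluates $O(k^2)$ sums in weight $k$, whereas the number of types grows at least like a constant times $k^3$. Indeed, the words $x^{2i}(xxyy)^jy^{2l}(xy)^m$ with $j\ge1$ have distinct types, and appending $y$ handles odd weight. Each of $(\{3,1\}^n)$, $(3,\{1,3\}^n)$ and $(2,\{1,3\}^n)$ is the only index of its type (see §4).

To state the explicit form of Theorem 1, put
$$[w]=A_1^{a_1}B_1^{b_1}M_1^{m_1}\,A_2^{a_2}B_2^{b_2}M_2^{m_2}.$$
Let $E$ and $O$ be the sums of $[w]\,\mathrm{Li}_w(t)$ over the admissible words of even and of odd length, respectively. Choose square roots $\alpha,\beta,D$ and define $\tau_\pm$ by
$$\alpha^2=A_1A_2,\quad \beta^2=B_1B_2,\quad \Delta_j=M_j^2-A_jB_j,\quad D^2=\Delta_1\Delta_2,\quad \tau_\pm=\tfrac12(M_1M_2\pm D).$$
Finally, put
$$\Omega(\alpha,\beta;\tau)={}_2F_1(\lambda-\alpha,\lambda'-\alpha;1-\alpha;t),\quad\text{where}\quad \lambda+\lambda'=\alpha+\beta,\quad \lambda\lambda'=\tau+\tfrac12\alpha\beta .$$
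At $t=1$, Gauss's summation theorem gives
$$\Omega(\alpha,\beta;\tau)=\frac{\Gamma(1-\alpha)\Gamma(1-\beta)}{\Gamma(1-\lambda)\Gamma(1-\lambda')}=\prod_{j\ge1}\Big(1+\frac{\tau-\alpha\beta/2}{(j-\alpha)(j-\beta)}\Big).\tag{3}$$

**Theorem 2.** *Let $0\le t\le1$. For $\varepsilon,\delta\in\{\pm1\}$ put*
$$W_{\varepsilon\delta}=\Omega(\varepsilon\alpha,\delta\beta;\tau_+)\,\Omega(-\varepsilon\alpha,-\delta\beta;\tau_-).$$
*Then*
$$M_2+\Delta_2\,E=\frac14\sum_{\varepsilon,\delta}\Big(M_2+\varepsilon\delta\,\frac{M_1A_2B_2}{\alpha\beta}\Big)W_{\varepsilon\delta},\tag{4}$$
$$D\cdot O=\frac14\sum_{\varepsilon,\delta}\Big(\varepsilon\,\frac{M_2A_1}{\alpha}+\delta\,\frac{M_1B_2}{\beta}\Big)W_{\varepsilon\delta}.\tag{5}$$

All generating series in this paper are formal, and identities between them are read degree by degree. The parameters $A_j,B_j,M_j,\alpha,\beta$ have degree $1$, and $D,\tau_\pm$ have degree $2$. In each degree the apparent poles at $\alpha\beta=0$ cancel in the sum over signs, so (4) and (5) extend there by continuity.

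The series in Proposition 1 of [5] is the case $A_2=B_2=M_1=0$ of $O$.

### 1.3. Explicit consequences

Let $T_3(m,n)$ be the sum of $\zeta$ over all insertions of $m$ twos into $(3,\{1,3\}^n)$. Let $T_2(m,n)$ be the sum of $\zeta(2,\mathbf l)$, where $\mathbf l$ runs over all insertions of $m$ twos into $(\{1,3\}^n)$. Theorems 1 and 2 of [5] evaluate these for $m=0$. Put
$$S(\tau)=\frac{\sinh\pi\sqrt\tau}{\pi\sqrt\tau},\qquad H(\tau)=\sum_{j\ge1}(-1)^{j-1}\zeta(2j+1)\tau^j .$$

**Corollary 3.** *For all $m,n\ge0$,*
$$T_3(m,n)=\sum_{p=0}^m\sum_{q=0}^n\frac{(-1)^{p+q}}{4^q}\binom{p+q}{q}\,\zeta(2p+4q+3)\,R(m-p,n-q).\tag{6}$$
*Moreover,*
$$\begin{aligned}\sum_{m,n\ge0}T_2(m,n)(\xi+\eta)^m(4\xi\eta)^n={}&\frac{(S(\xi)-S(\eta))\,(\xi S(\xi)-\eta S(\eta))}{(\xi-\eta)^2\,S(\xi)S(\eta)}\\&+4\xi\eta\,S(\xi)S(\eta)\Big(\frac{H(\xi)-H(\eta)}{\xi-\eta}\Big)^2 .\end{aligned}\tag{7}$$

For example,
$$\zeta(2,3,1,3)+\zeta(3,2,1,3)+\zeta(3,1,2,3)+\zeta(3,1,3,2)=\frac{\pi^6\zeta(3)}{5040}-\frac{\pi^4\zeta(5)}{360}-\frac{\pi^2\zeta(7)}{24}+\frac{\zeta(9)}2 .$$

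One can also replace the threes in (1) by arbitrary odd numbers $\ge3$.

**Corollary 4.** *Let $\mathbf k=(k_1,\dots,k_r)$ run over all indices such that $k_i$ is odd and $\ge3$ for odd $i$, and $k_i=1$ for even $i$. Include the empty index, with $\zeta(\emptyset)=1$. Then*
$$\sum_{\mathbf k}(-1)^{\lfloor r/2\rfloor}(2z)^r\alpha^{k_1+\dots+k_r-2r}\,\zeta(\mathbf k)=\prod_{j\ge1}\Big(1+\frac{z}{j(j-\alpha)}\Big)\Big(1-\frac{z}{j(j+\alpha)}\Big).$$

For example,
$$\zeta(5,1,3)+\zeta(3,1,5)=\tfrac34\zeta(3)\zeta(6)+\tfrac14\zeta(4)\zeta(5)-\tfrac56\zeta(9)-\tfrac16\zeta(3)^3 .$$

In even weight the depth is $r=k/2-a_2+b_2$. The next result therefore splits the classical sum of fixed weight and depth into smaller rational multiples of $\pi^k$.

**Corollary 5.** *For even $k$, the sum of $\zeta(w)$ over the admissible words of length $k$ with given $a_2$ and $b_2$ lies in $\mathbb Q\pi^k$. Explicitly, summing over admissible words of even length,*
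$$\sum_w\alpha^{2a_2}\beta^{2b_2}M^{m_2}\zeta(w)=\frac1{M^2-\alpha^2\beta^2}\bigg(\alpha\beta\,\frac{\cos\big(\pi\sqrt{\alpha^2+\beta^2-2M}\,\big)-\cos\pi\alpha\cos\pi\beta}{\sin\pi\alpha\,\sin\pi\beta}-M\bigg).$$

### 1.4. Alternating unit Euler sums

For $\sigma=(\sigma_1,\dots,\sigma_k)\in\{\pm1\}^k$ with $\sigma_1=-1$, put
$$\zeta\langle\sigma\rangle=\sum_{n_1>\dots>n_k>0}\frac{\sigma_1^{n_1}\cdots\sigma_k^{n_k}}{n_1\cdots n_k}.$$
Let $[\sigma]$ be the product of one factor for each place $i=2,\dots,k$, chosen as follows.

| | $\sigma_i=+1$ | $\sigma_i=-1$ |
|---|---|---|
| $i$ even | $A_1$ | $M_1$ |
| $i$ odd | $A_2$ | $M_2$ |

Let $E'$ and $O'$ be the sums of $[\sigma]\,\zeta\langle\sigma\rangle$ over even and over odd $k\ge1$, respectively. Put
$$\Lambda(\alpha,\mu)=\frac{\sqrt\pi\;\Gamma(1-\alpha)}{\Gamma\big(1+\frac{\mu-\alpha}2\big)\,\Gamma\big(\frac{1-\alpha-\mu}2\big)} .$$

**Theorem 6.** *Fix $k$, the number of minus signs in odd places, and the number of minus signs in even places. The sum of all $\zeta\langle\sigma\rangle$ with these data lies in $\mathbb Q[\log2,\zeta(2),\zeta(3),\dots]$.*

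*Explicitly, let $\alpha^2=A_1A_2$, $s_j^2=M_j+A_j$, $d_j^2=M_j-A_j$ and $\mu_\pm=\frac12(s_1s_2\pm d_1d_2)$. Then*
$$1+s_1s_2\,O'+s_2^2\,E'=\frac12\sum_{\delta=\pm1}\Big(1+\delta\,\frac{A_2d_1}{\alpha d_2}\Big)\Lambda(\delta\alpha,\mu_+)\,\Lambda(-\delta\alpha,\mu_-).\tag{8}$$

Here $s_j$ and $d_j$ have degree $\frac12$, so the degree $k$ part of (8) evaluates the sums of depth $k$. The sums in Theorems 3 and 4 of [5] are the two extreme cases $M_1=A_2=0$ and $A_1=M_2=0$.

### 1.5. Method

We realize $[w]$ as a matrix coefficient of a $4$-dimensional representation, and that representation is a tensor product of two $2$-dimensional ones. The construction extends the product lemma for differential operators in [5, Lemma 1], and shuffle identities of the kind used in [4, 6, 11]. The relation between $2\times2$ matrices and the Ohno–Zagier series (Lemma 8 below) is known; see Furusho [10].

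To my knowledge, Theorems 1, 2 and 6 are new. They do not contain the finer results of [13] and [17] on particular insertions of twos.

## 2. Three lemmas

A *character* is a linear map $Z$ from $\mathbb Q\langle x,y\rangle$ to a commutative $\mathbb Q$-algebra that sends the empty word to $1$ and shuffle products to products. We extend scalars to $\mathbb C$ when needed.

The map $w\mapsto\mathrm{Li}_w(t)$ on admissible words respects the shuffle product. The full shuffle algebra is a polynomial algebra in $x,y$ over the span of $1$ and the admissible words [14]. Hence this map extends to a character with $Z(x)=Z(y)=0$.

For any character $Z$, define
$$\Omega_Z(\alpha,\beta;\tau)=1+\big(\tau-\tfrac12\alpha\beta\big)\sum_{w\text{ admissible}}\alpha^{a_1+a_2}\beta^{b_1+b_2}\big(\tau+\tfrac12\alpha\beta\big)^{h-1}Z(w).$$
We use the following result.

**Theorem (Ohno–Zagier [16]; see also [9, §3]).** *If $Z(w)=\mathrm{Li}_w(t)$ for admissible $w$, then $\Omega_Z=\Omega$.*

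For square matrices $X,Y$, let $w(X,Y)$ be the result of substituting them for $x,y$ in $w$. Put
$$\Phi(X,Y)=\sum_wZ(w)\,w(X,Y),$$
where the sum is over all words and is graded by length.

**Lemma 7.** $\Phi(X_1\otimes1+1\otimes X_2,\;Y_1\otimes1+1\otimes Y_2)=\Phi(X_1,Y_1)\otimes\Phi(X_2,Y_2)$.

*Proof.* Expand the left side by assigning each letter of each word to one of the two tensor factors. The coefficient of $w'(X_1,Y_1)\otimes w''(X_2,Y_2)$ is the sum of $Z$ over the shuffles of $w'$ and $w''$. This equals $Z(w')Z(w'')$. ∎

**Lemma 8.** *Let $X,Y$ be $2\times2$ matrices of rank one with $\operatorname{tr}X=\alpha$, $\operatorname{tr}Y=\beta$ and $\operatorname{tr}XY=\tau+\frac12\alpha\beta$. Let $c$ be a column vector with $Xc=0$, and let $\varphi$ be a row vector with $\varphi Y=0$. Then*
$$\varphi\,\Phi(X,Y)\,c=\Omega_Z(\alpha,\beta;\tau)\,\varphi c.$$

*Proof.* Only the empty word and the admissible words contribute. Since $X,Y$ have rank one, we have $X^2=\alpha X$, $Y^2=\beta Y$ and $XYX=\operatorname{tr}(XY)X$. So for admissible $w$,
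$$w(X,Y)=\alpha^{a_1+a_2}\beta^{b_1+b_2}(\operatorname{tr}XY)^{h-1}XY.$$
The polarized Cayley–Hamilton identity reads
$$XY+YX=\alpha Y+\beta X+(\operatorname{tr}XY-\alpha\beta)I.$$
It gives $\varphi XYc=(\tau-\frac12\alpha\beta)\,\varphi c$, and the lemma follows. ∎

**Lemma 9.** *Let $\mathcal V\subset\mathbb R$ be a $\mathbb Q$-subspace. If a real polynomial takes values in $\mathcal V$ on a Zariski dense set of rational points, then its coefficients lie in $\mathcal V$.*

*Proof.* Apply to the coefficients any $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$ that vanishes on $\mathcal V$. The resulting polynomial vanishes on a Zariski dense set, so it is zero. ∎

## 3. Proofs of Theorems 1 and 2

### 3.1. The representation

Give $\mathbb C^2$ the symmetric bilinear form with $\langle e_1,e_2\rangle=1$ and $\langle e_i,e_i\rangle=0$. The matrices
$$J(p,q)=\begin{pmatrix}0&p\\q&0\end{pmatrix}$$
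are self-adjoint for this form. Give $\mathbb C^2\otimes\mathbb C^2$ the product form, and write $e_{ij}=e_i\otimes e_j$. The only nonzero pairings of basis vectors are $\langle e_{11},e_{22}\rangle=\langle e_{12},e_{21}\rangle=1$.

Factor two binary quadratic forms over $\mathbb C$:
$$A_1\xi^2+2M_1\xi\eta+B_1\eta^2=2(u_x\xi+u_y\eta)(u'_x\xi+u'_y\eta),$$
$$A_2\xi^2+2M_2\xi\eta+B_2\eta^2=2(v_x\xi+v_y\eta)(v'_x\xi+v'_y\eta).$$
Put $D_1=u_xu_y'-u_yu_x'$ and $D_2=v_xv_y'-v_yv_x'$. Then $D_j^2=\Delta_j$. After exchanging $u$ and $u'$ if necessary, we have $D_1D_2=D$.

For each letter $\ell\in\{x,y\}$, define
$$\rho_+(\ell)=J(u_\ell v_\ell,\,u'_\ell v'_\ell),\qquad \rho_-(\ell)=J(u_\ell v'_\ell,\,u'_\ell v_\ell),\qquad \rho(\ell)=\rho_+(\ell)\otimes1+1\otimes\rho_-(\ell).$$
We have $u_xu'_y=\frac12(M_1+D_1)$ and $u_yu'_x=\frac12(M_1-D_1)$, and similarly for $v$. Hence
$$\rho_\pm(x)^2=\tfrac14\alpha^2I,\qquad\rho_\pm(y)^2=\tfrac14\beta^2I,\qquad\operatorname{tr}\big(\rho_\pm(x)\rho_\pm(y)\big)=\tau_\pm.\tag{9}$$

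Define the vectors
$$U_\ell=u_\ell e_{11}+u'_\ell e_{22},\qquad V_\ell=v_\ell e_{12}+v'_\ell e_{21},$$
$$U^*_\ell=u_\ell e_{11}-u'_\ell e_{22},\qquad V^*_\ell=v_\ell e_{12}-v'_\ell e_{21}.$$
Each $U$ or $U^*$ is orthogonal to each $V$ or $V^*$. The Gram matrices of $(U_x,U_y)$ and $(V_x,V_y)$ are
$$\begin{pmatrix}A_1&M_1\\M_1&B_1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}A_2&M_2\\M_2&B_2\end{pmatrix}.$$
We also have $\langle U_\ell,U_\ell^*\rangle=\langle V_\ell,V_\ell^*\rangle=0$ and
$$\begin{aligned}\langle U_y,U_x^*\rangle&=-\langle U_y^*,U_x\rangle=D_1,&\qquad\langle U_y^*,U_x^*\rangle&=-M_1,\\ \langle V_y,V_x^*\rangle&=-\langle V_y^*,V_x\rangle=D_2,&\qquad\langle V_y^*,V_x^*\rangle&=-M_2.\end{aligned}\tag{10}$$

The operator $\rho(\ell)$ sends $e_{11},e_{22},e_{12},e_{21}$ to $u'_\ell V_\ell,\ u_\ell V_\ell,\ v'_\ell U_\ell,\ v_\ell U_\ell$, respectively. In other words,
$$\rho(\ell)\,c=\langle U_\ell,c\rangle V_\ell+\langle V_\ell,c\rangle U_\ell\qquad\text{for all }c.\tag{11}$$
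In particular $\rho(\ell)$ kills $U^*_\ell$ and $V^*_\ell$. Directly from the definitions,
$$(\rho_+(\ell)\otimes1)\,U_\ell^*=-u_\ell u'_\ell\,V_\ell^*,\qquad(\rho_+(\ell)\otimes1)\,V_\ell^*=-v_\ell v'_\ell\,U_\ell^*.\tag{12}$$

### 3.2. A shuffle identity

**Proposition 10.** *For every character $Z$, equations (4) and (5) hold with $\mathrm{Li}_w(t)$ replaced by $Z(w)$ and $\Omega$ replaced by $\Omega_Z$.*

*Proof.* We may assume $\alpha\beta\ne0$. Put $\Phi=\Phi(\rho(x),\rho(y))$. We compute two of its matrix coefficients in two ways.

*Expansion in words.* Let $f$ lie in the span of $e_{12},e_{21}$, and let $w$ have length $k\ge1$. By (11),
$$\rho(w_1)f=\langle f,V_{w_1}\rangle U_{w_1},\qquad \rho(w_2)U_{w_1}=\langle U_{w_1},U_{w_2}\rangle V_{w_2},\qquad\rho(w_3)V_{w_2}=\langle V_{w_2},V_{w_3}\rangle U_{w_3},$$
and so on. Thus odd pairs contribute entries of the first Gram matrix, and even pairs contribute entries of the second. Since each $\rho(\ell)$ is self-adjoint,
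$$\langle f,\rho(w_1)\cdots\rho(w_k)\,c\rangle=\langle f,V_{w_1}\rangle\,[w]\cdot\begin{cases}\langle U_{w_k},c\rangle,&k\text{ odd},\\ \langle V_{w_k},c\rangle,&k\text{ even}.\end{cases}\tag{13}$$
Take $f=V_y^*$, and take $c=V_x^*$ or $c=U_x^*$. Then (13) vanishes unless $w$ is admissible and its length is even or odd, respectively. Including the empty word and using (10), we get
$$-\langle V_y^*,\Phi V_x^*\rangle=M_2+\Delta_2E,\qquad-\langle V_y^*,\Phi U_x^*\rangle=D\cdot O.\tag{14}$$

*Expansion in pure tensors.* For $\varepsilon,\delta\in\{\pm1\}$, put
$$c_\varepsilon=V_x^*+\varepsilon\frac{A_2}\alpha U_x^*,\qquad f_\delta=V_y^*+\delta\frac{B_2}\beta U_y^*,$$
$$X_\pm=\rho_\pm(x)\pm\tfrac12\varepsilon\alpha I,\qquad Y_\pm=\rho_\pm(y)\pm\tfrac12\delta\beta I.$$
By (9), these four matrices have rank one, and
$$\operatorname{tr}X_\pm=\pm\varepsilon\alpha,\qquad\operatorname{tr}Y_\pm=\pm\delta\beta,\qquad\operatorname{tr}X_\pm Y_\pm=\tau_\pm+\tfrac12\varepsilon\delta\alpha\beta.$$
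The scalar shifts cancel in the tensor product, so $\rho(x)=X_+\otimes1+1\otimes X_-$ and $\rho(y)=Y_+\otimes1+1\otimes Y_-$. By Lemma 7,
$$\Phi=\Phi(X_+,Y_+)\otimes\Phi(X_-,Y_-).\tag{15}$$

Since $2u_xu'_x=A_1$ and $2v_xv'_x=A_2$, equation (12) gives $(X_+\otimes1)c_\varepsilon=0$. As $\rho(x)c_\varepsilon=0$, we also have $(1\otimes X_-)c_\varepsilon=0$. So $c_\varepsilon$ lies on the line $\ker X_+\otimes\ker X_-$, and is a pure tensor. In the same way $f_\delta\in\ker Y_+\otimes\ker Y_-$.

The matrices $Y_\pm$ are self-adjoint, so Lemma 8 applies to both factors of (15). Using (10), we obtain
$$\langle f_\delta,\Phi c_\varepsilon\rangle=W_{\varepsilon\delta}\langle f_\delta,c_\varepsilon\rangle=-\Big(M_2+\varepsilon\delta\frac{M_1A_2B_2}{\alpha\beta}\Big)W_{\varepsilon\delta}.$$
Finally,
$$V_y^*=\frac12\sum_\delta f_\delta,\qquad V_x^*=\frac12\sum_\varepsilon c_\varepsilon,\qquad U_x^*=\frac{A_1}{2\alpha}\sum_\varepsilon\varepsilon\,c_\varepsilon.$$
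Substituting these into (14) gives (4) and (5). ∎

**Proof of Theorem 2.** Combine Proposition 10 with the Ohno–Zagier theorem. ∎

**Proof of Theorem 1.** Take $t=1$. By (3),
$$\Omega(\alpha,\beta;\tau)=\exp\sum_{n\ge2}\frac{\zeta(n)}n\big(\alpha^n+\beta^n-\lambda^n-\lambda'^{\,n}\big).$$
Here $\lambda^n+\lambda'^{\,n}$ is a rational polynomial in $\alpha,\beta,\tau$, homogeneous of degree $n$. So at rational arguments the degree $k$ part of $\Omega$ lies in $\mathcal P_k$.

Choose the eight numbers $u_\ell,u'_\ell,v_\ell,v'_\ell$ to be squares of nonzero rationals, with $D_1D_2\ne0$. Then $A_j,B_j,M_j,\alpha,\beta,D$ are all rational, and $\alpha\beta D\Delta_2\neq0$. By (4) and (5), the polynomial
$$\sum_{w\text{ admissible of length }k}[w]\,\zeta(w)$$
takes a value in $\mathcal P_k$ at this point.

Such choices are Zariski dense in $\mathbb C^8$, and the polynomial map to $(A_j,B_j,M_j)_{j=1,2}\in\mathbb C^6$ is surjective. So their images are Zariski dense in $\mathbb C^6$. By Lemma 9, the coefficients of the polynomial lie in $\mathcal P_k$. These coefficients are the sums over types. ∎

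## 4. Proofs of the corollaries

In this section $t=1$. The *starting position* of an entry $k_i$ is the position in the word at which its block $x^{k_i-1}y$ begins.

### Proof of Corollary 3

From the product in (3), at $\alpha=\beta=0$ we have
$$\Omega=S(\tau),\qquad\partial_\alpha\log\Omega=\partial_\beta\log\Omega=\sum_{j\ge1}\frac{\tau}{j(j^2+\tau)}=H(\tau),$$
$$\partial_\alpha\partial_\beta\log\Omega=-K(\tau),\qquad\text{where}\quad K(\tau)=\sum_{j\ge1}\frac{j^2-\tau}{2(j^2+\tau)^2}.$$
The partial fraction expansion of $\pi^2/\sin^2\pi z$, with $\tau=-z^2$, gives
$$1-4\tau K(\tau)=S(\tau)^{-2}.\tag{16}$$

Write $\xi=\tau_+$, $\eta=\tau_-$ and $W(\alpha,\beta)=\Omega(\alpha,\beta;\xi)\,\Omega(-\alpha,-\beta;\eta)$. At $\alpha=\beta=0$ we then have
$$W=S(\xi)S(\eta),\qquad\partial_\alpha W=S(\xi)S(\eta)\big(H(\xi)-H(\eta)\big),$$
$$\partial_\alpha\partial_\beta W=S(\xi)S(\eta)\big((H(\xi)-H(\eta))^2-K(\xi)-K(\eta)\big).$$

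*Proof of (6).* Set $A_2=B_2=0$ and $M_2=1$. The surviving words are those whose even pairs are all mixed. This means that an entry with odd starting position is $2$ or $3$, and an entry with even starting position is $2$ or $1$.

So the surviving indices of even weight are the insertions of $m$ twos into $(\{3,1\}^n)$, with $[w]=M_1^m(A_1B_1)^n$. Those of odd weight are the insertions of $m$ twos into $(3,\{1,3\}^n)$, with $[w]=A_1M_1^m(A_1B_1)^n$.

Here $\xi+\eta=M_1$, $4\xi\eta=A_1B_1$ and $D=\xi-\eta$. Equations (4) and (2) give
$$S(\xi)S(\eta)=1+E=\sum_{m,n}R(m,n)(\xi+\eta)^m(4\xi\eta)^n.$$
Equation (5) becomes $D\cdot O=A_1\,\partial_\alpha W$, that is,
$$\sum_{m,n}T_3(m,n)(\xi+\eta)^m(4\xi\eta)^n=S(\xi)S(\eta)\,\frac{H(\xi)-H(\eta)}{\xi-\eta}.$$
Formula (6) follows by comparing coefficients, using
$$\frac{\xi^j-\eta^j}{\xi-\eta}=\sum_{p+2q=j-1}\binom{p+q}q(\xi+\eta)^p(-\xi\eta)^q .$$

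*Proof of (7).* Set $A_1=B_1=0$ and $M_1=1$. Now an entry with odd starting position is $2$ or $1$, and an entry with even starting position is $2$ or $3$. By admissibility the first entry is $2$. So the surviving indices of even weight are those counted by $T_2(m,n)$, with $[w]=M_2^m(A_2B_2)^n$.

Here $\xi+\eta=M_2$, $4\xi\eta=A_2B_2$ and $\Delta_2=(\xi-\eta)^2$. Equation (4) becomes
$$\xi+\eta+(\xi-\eta)^2E=(\xi+\eta)W+4\xi\eta\,\partial_\alpha\partial_\beta W .$$
By (16), the right side equals
$$\eta\,\frac{S(\eta)}{S(\xi)}+\xi\,\frac{S(\xi)}{S(\eta)}+4\xi\eta\,S(\xi)S(\eta)\big(H(\xi)-H(\eta)\big)^2.$$
Subtracting $\xi+\eta$ and dividing by $(\xi-\eta)^2$ gives (7). ∎

### Proof of Corollary 4

Set $M_1=B_2=0$, $A_1=M_2=1$, $A_2=\alpha^2$ and $B_1=-4z^2$. Then $\beta=0$ and $\Delta_2=1$, and we may take $D=2z$, so that $\tau_\pm=\pm z$.

The surviving words have no mixed odd pair and no even pair $yy$. So an entry with odd starting position is odd and at least $3$, and an entry with even starting position is $1$. These are exactly the nonempty indices in the corollary. For them,
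$$[w]=(-4z^2)^{\lfloor r/2\rfloor}\prod_{i\text{ odd}}\alpha^{k_i-3}.$$
Hence the left side of the corollary is $1+E+\alpha D\cdot O$.

Put $W_\varepsilon=\Omega(\varepsilon\alpha,0;z)\,\Omega(-\varepsilon\alpha,0;-z)$. Theorem 2 gives
$$1+E=\tfrac12(W_++W_-),\qquad\alpha D\cdot O=\tfrac12(W_+-W_-).$$
The sum of these is $W_+$, which by (3) is the stated product. ∎

### Proof of Corollary 5

Set $A_1=B_1=M_1=1$, $A_2=\alpha^2$, $B_2=\beta^2$ and $M_2=M$. Then $D=0$ and $\tau_\pm=M/2$.

Let $\lambda+\lambda'=\varepsilon\alpha+\delta\beta$ and $2\lambda\lambda'=M+\varepsilon\delta\alpha\beta$, so that $(\lambda-\lambda')^2=\alpha^2+\beta^2-2M$. By (3) and the reflection formula,
$$(M+\varepsilon\delta\alpha\beta)\,W_{\varepsilon\delta}=\frac{2\alpha\beta\sin\pi\lambda\,\sin\pi\lambda'}{\sin\pi\alpha\,\sin\pi\beta}=\alpha\beta\,\frac{\cos\pi(\lambda-\lambda')-\cos\pi(\varepsilon\alpha+\delta\beta)}{\sin\pi\alpha\,\sin\pi\beta}.$$
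Averaging over $\varepsilon,\delta$ and applying (4) gives the formula. In its expansion, the coefficient of $\alpha^{2a_2}\beta^{2b_2}M^{m_2}$ is a rational multiple of $\pi^{2(a_2+b_2+m_2)+2}=\pi^k$. ∎

## 5. Proof of Theorem 6

Put $\omega_x(t)=-dt/(1+t)$ and $\omega_y(t)=dt/(1-t)$. For a word $w$ beginning with $x$, let
$$Z(w)=\int_{1>t_1>\dots>t_k>0}\omega_{w_1}(t_1)\cdots\omega_{w_k}(t_k).$$
This respects the shuffle product and extends to a character with $Z(y)=0$.

Expanding in geometric series gives the standard identity $Z(w)=\zeta\langle\sigma\rangle$, where $\sigma_1=-1$ and, for $i\ge2$, $\sigma_i=-1$ exactly when $w_{i-1}\ne w_i$ (see [7]). This is a bijection between the words beginning with $x$ and the sign vectors with $\sigma_1=-1$. If we set $B_j=A_j$, then $[w]=[\sigma]$.

### Step 1: the unrefined sum

Let $N(\alpha,\mu)$ be $E'+O'$ evaluated at $A_1=A_2=\alpha$ and $M_1=M_2=\mu$. We claim that
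$$1+(\alpha+\mu)N(\alpha,\mu)=\Lambda(\alpha,\mu).\tag{17}$$
By the series definition,
$$N=\sum_{n\ge1}\frac{(-1)^n}nP_{n-1},\qquad P_n=\prod_{i=1}^n\Big(1+\frac{\alpha+(-1)^i\mu}i\Big).$$
Put $a=(\alpha+\mu)/2$ and $b=(\alpha-\mu-1)/2$. Then
$$P_{2j-2}=\frac{(a+1)_{j-1}(b+1)_{j-1}}{(j-1)!\,(1/2)_{j-1}}.$$
The terms $n=2j-1$ and $n=2j$ of $(\alpha+\mu)N$ add up to
$$\frac{(\alpha+\mu)(\alpha-\mu-1)}{2j(2j-1)}\,P_{2j-2}=\frac{(a)_j(b)_j}{j!\,(1/2)_j}.$$
The sum over $j$ converges uniformly near $(\alpha,\mu)=(0,0)$, and hence coefficientwise. So the left side of (17) is ${}_2F_1(a,b;\frac12;1)$. By Gauss's theorem this equals $\Lambda(\alpha,\mu)$.

### Step 2: the matrix form of (17)

Let $e=e_1+e_2$ and suppose $\alpha^2=4pq\neq0$. Put $X=J(p,q)+\frac\alpha2I$ and $Y=J(q,p)+\frac\alpha2I$. We claim that
$$\langle f,\Phi(X,Y)e\rangle=\Lambda(\alpha,p+q)\,\langle f,e\rangle\qquad\text{for }f\in\ker Y.\tag{18}$$

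Choose $g_1,g_2$ with $g_1^2=p$, $g_2^2=q$ and $2g_1g_2=\alpha$. Put $G_x=g_1e_1+g_2e_2$ and $G_y=g_2e_1+g_1e_2$. Then $Xc=\langle G_x,c\rangle G_x$ and $Yc=\langle G_y,c\rangle G_y$ for all $c$, and
$$\langle G_\ell,G_\ell\rangle=\alpha,\qquad\langle G_x,G_y\rangle=p+q,\qquad\langle G_\ell,e\rangle=g_1+g_2.$$
We may take $f=g_2e_1-g_1e_2$. It satisfies $\langle f,G_y\rangle=0$ and $\langle f,G_x\rangle=(g_1+g_2)\langle f,e\rangle$. Expanding in words gives
$$\langle f,\Phi(X,Y)e\rangle=\langle f,e\rangle\big(1+(g_1+g_2)^2N(\alpha,p+q)\big).$$
Since $(g_1+g_2)^2=\alpha+p+q$, equation (18) follows from (17).

### Step 3: the tensor product

Assume $\alpha d_2\ne0$. In §3.1 take
$$u_x=u'_y=\tfrac12(s_1+d_1),\qquad u'_x=u_y=\tfrac12(s_1-d_1),$$
$$v_x=v'_y=\tfrac12(s_2+d_2),\qquad v'_x=v_y=\tfrac12(s_2-d_2).$$
This gives the prescribed $A_j$ and $M_j$, with $B_j=A_j$ and $D_2=s_2d_2$. Take $\beta=\alpha$.

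For both letters $\ell$ we have $\langle U_\ell,e\otimes e\rangle=s_1$ and $\langle V_\ell,e\otimes e\rangle=s_2$. Also $\langle U_y^*,e\otimes e\rangle=-d_1$ and $\langle V_y^*,e\otimes e\rangle=-d_2$. So (13) gives
$$\langle V_y^*,\Phi(e\otimes e)\rangle=-d_2\big(1+s_1s_2\,O'+s_2^2\,E'\big).\tag{19}$$

Now use (15) with $\varepsilon=\delta$. Each pair $(X_\pm,Y_\pm)$ has the form in Step 2, with $\pm\delta\alpha$ in place of $\alpha$ and with $p+q=\mu_\pm$. Since $f_\delta\in\ker Y_+\otimes\ker Y_-$, equation (18) gives
$$\langle f_\delta,\Phi(e\otimes e)\rangle=-\Big(d_2+\delta\frac{A_2d_1}\alpha\Big)\Lambda(\delta\alpha,\mu_+)\,\Lambda(-\delta\alpha,\mu_-).$$
Averaging over $\delta$ and comparing with (19) proves (8).

### Step 4: rationality

The Taylor series of $\log\Gamma$ at $1$ and at $\frac12$ give
$$\log\Lambda(\alpha,\mu)=-(\alpha+\mu)\log2+\sum_{n\ge2}\frac{\zeta(n)}n\Big(\alpha^n-\Big(\frac{\alpha-\mu}2\Big)^n-(2^n-1)\Big(\frac{\alpha+\mu}2\Big)^n\Big).$$
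Take $u_x,u'_x,v_x,v'_x$ to be squares of nonzero rationals, with $v_x\ne v'_x$. Then all parameters in (8) are rational, and $\alpha s_1s_2d_2\ne0$. So the depth $k$ part of $E'+O'$ takes a value in $\mathbb Q[\log2,\zeta(2),\zeta(3),\dots]$. The resulting points $(A_1,M_1,A_2,M_2)$ are Zariski dense, and Lemma 9 completes the proof. ∎

## 6. Extensions and optimality

### Regularized values

The qualitative statement of Theorem 1 extends to divergent words. This covers, in particular, the regularized values with alternating $1$'s and $3$'s evaluated in [2].

**Proposition 11.** *Let $Z$ be the character extending $\zeta$ with $Z(x)=Z(y)=0$. The sum of $Z(w)$ over all words of length $k$ with given type, given first letter and given last letter lies in $\mathcal P_k$.*

*Proof.* For scalars $s,s'$ we have $\Phi(s,s')=\exp(sZ(x)+s'Z(y))=1$. By Lemma 7, $\Phi(X,Y)$ is therefore unchanged when scalar matrices are added to $X$ and $Y$. So Lemma 8 computes the coefficient of $\Phi(\rho_\pm(x),\rho_\pm(y))$ between any eigenvector of $\rho_\pm(y)$ and any eigenvector of $\rho_\pm(x)$.

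At the rational points used to prove Theorem 1, these matrices have rational bases of eigenvectors. Hence the degree $k$ part of $\Phi(\rho_\pm(x),\rho_\pm(y))$ has entries in $\mathcal P_k$. The same is then true of the tensor product $\Phi$.

Now use (13) with $f=V_\ell^*$, and with $c=U^*_{\ell'}$ for odd $k$ or $c=V^*_{\ell'}$ for even $k$. Up to a nonzero rational factor, the degree $k$ part of $\langle f,\Phi c\rangle$ is the sum of $[w]Z(w)$ over the words of length $k$ with $w_1\ne\ell$ and $w_k\ne\ell'$. Apply Lemma 9. ∎

### Motivic values

Proposition 10 uses only the shuffle product. Li [15] proved that the Ohno–Zagier relation at $t=1$ follows from the regularized double shuffle relations. Hence Theorem 1, and Theorem 2 at $t=1$, also follow from those relations. In particular they hold for motivic multiple zeta values.

### The modulus 2 is the largest possible

For $N\ge1$, define the *$N$-type* of a word to consist of its length and the numbers of pairs $xx$ and $yy$ in each residue class of positions modulo $N$. Sums over $N$-types lie in $\mathcal P_k$ for $N=1$ by Ohno and Zagier, and for $N=2$ by Theorem 1.

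**Proposition 12.** *Let $N\ge3$. If every sum over an $N$-type of weight $8$ lies in $\mathcal P_8$, then $\zeta(5,3)\in\mathcal P_8$. For motivic multiple zeta values, the analogue of Theorem 1 with modulus $N$ is false.*

*Proof.* The $N$-type determines the depth and the height. The indices of weight $8$, depth $2$ and height $2$ are $(j,8-j)$ with $2\le j\le6$. Their mixed pairs are at positions $j-1$, $j$ and $7$, and all other pairs are $xx$. So the sum over the $N$-type of $(5,3)$ is $\zeta(5,3)$ if $N\ge4$, and is $\zeta(5,3)+\zeta(2,6)$ if $N=3$.

Work modulo $\mathcal P_8$. The harmonic product gives $\zeta(4,4)\equiv0$ and $\zeta(2,6)\equiv-\zeta(6,2)$. Euler's formula gives $\zeta(7,1)\equiv0$. The shuffle relation
$$\zeta(4)^2=2\zeta(4,4)+8\zeta(5,3)+20\zeta(6,2)+40\zeta(7,1)$$
then gives $\zeta(5,3)+\zeta(2,6)\equiv\frac75\zeta(5,3)$. This proves the first assertion.

The same relations hold for motivic values. The motivic $\zeta(5,3)$ is not a polynomial in motivic single zeta values [8], where it is written $\zeta^{\mathfrak m}(3,5)$. This proves the second assertion. ∎
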